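# Extension DGAs modulo $p^2$ and topological Hochschild homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological Hochschild homology of an extension DGA splits as the smash product of $\mathrm{THH}(H\mathbb Z)$ and Hochschild homology. We show that a bounded below DGA has this splitting as soon as its reductions modulo $p^2$ are extension. For formal DGAs, Bayındır's multiplicative basis is then needed only modulo $p^2$ and only up to Teichmüller constants, and connectivity is not needed.

Over subrings of $\mathbb Q$, we determine exactly which structure constants guarantee the splitting. Apart from constants of $2$-adic valuation two, we also determine which ones guarantee that the DGA is extension. The two answers differ.

## 1. Introduction

By a theorem of Shipley [Sh], DGAs over a commutative ring $R$ have the same homotopy theory as $HR$-algebras. One can therefore ask which DGAs are defined over the sphere spectrum $\mathbb S$. The following terminology is due to Bayındır [Ba].

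**Definition 1.1.** An $R$-DGA is *$R$-extension* if its $HR$-algebra is equivalent to $HR\wedge E$ for a ring spectrum $E$. For $R=\mathbb Z$ we say *extension*.

For such a DGA $X$, base change gives a splitting
$$\mathrm{THH}(X)\simeq \mathrm{THH}(HR)\wedge_{HR}\mathrm{HH}^R(X). \tag{1}$$
Instances for discrete rings appear in [SVW], [HM, Theorem 7.1] and [LL].

**Definition 1.2.** Let $U\subseteq R$ be a multiplicatively closed subset containing $0$ and $1$. A $\mathbb Z$-graded $R$-algebra is *$U$-monomial* if it is zero, or if it has a homogeneous basis containing $1$ in which every product of two basis elements has the form $ub$, with $u\in U$ and $b$ a basis element.

Bayındır proves that a connective formal $R$-DGA with $\{0,1\}$-monomial homology is $R$-extension, and so satisfies (1) [Ba, Theorem 1.3]. We strengthen both conclusions and find how far each can be taken. Our first result says that the splitting does not require a lift of $X$ itself.

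**Theorem 1.3.** *Let $X$ be a DGA whose homology is bounded below. Assume that $\mathbb Z/p^2\otimes^{L}X$ is $\mathbb Z/p^2$-extension for every prime $p$. Then there is an equivalence of $\mathrm{THH}(H\mathbb Z)$-modules*
$$\mathrm{THH}(X)\simeq \mathrm{THH}(H\mathbb Z)\wedge_{H\mathbb Z}\mathrm{HH}^{\mathbb Z}(X).$$

For formal DGAs we need no bound on the degrees.

**Theorem 1.4.** *Let $X$ be a formal DGA with torsion-free homology. Assume that for every prime $p$, the $\mathbb Z/p^2$-algebra $H_*X/p^2$ is $\{u\mid u^p=u\}$-monomial. Then the conclusion of Theorem 1.3 holds.*

**Remark 1.5.** The basis in Theorem 1.4 may depend on $p$, and it need not lift to a monomial basis of $H_*X$. In both theorems, base change along $\mathrm{THH}(H\mathbb Z)\to\mathrm{THH}(HR)$ gives (1) for $R\otimes^LX$, for every $R$.

The exponent $2$ is optimal. The ring $\mathbb Z_{(p)}[x]/(x^2-p)$ is $\{0,1\}$-monomial modulo $p$, but it does not satisfy (1) by Lemma 6.1.

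Theorem 1.3 applies to $\mathbb Z/p^k$ for all $k\geq2$, including $\mathbb Z/4$, since the derived reduction modulo $p^2$ is a formal exterior algebra. This agrees with the computations in [Br] and [KN]. It also gives the following criterion.

**Corollary 1.6.** *Let $N\geq 2$ and $u\in\mathbb Z$. The ring $\mathbb Z[x]/(x^N-u)$ satisfies (1) over $\mathbb Z$ if and only if $u^p\equiv u \pmod{p^2}$ for every prime $p$ dividing $Nu$.*

The constants in Theorem 1.4 are the best possible at every prime.

**Theorem 1.7.** *Let $R\subseteq\mathbb Q$. The splitting (1) holds for all formal $R$-DGAs with $U$-monomial homology if and only if $u^p\equiv u\pmod{p^2}$ for all $u\in U$ and all primes $p\notin R^\times$.*

Being extension is more restrictive. Put $e(p)=2$ for odd $p$ and $e(2)=3$.

**Theorem 1.8.** *Consider the statement $(\ast)$: every formal $R$-DGA with $U$-monomial homology, connective or not, is $R$-extension.*

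1. *It holds for every $R$ if $U=\{0,1\}$. It also holds if $R$ is a $\mathbb Z/p^k$-algebra and $U$ is the image of $\{u\in\mathbb Z/p^k\mid u^p=u\}$. In particular, all constants are allowed over $\mathbb F_p$.*
2. *Let $R\subseteq\mathbb Q$. It holds if, for all $u\in U$ and all primes $p\notin R^\times$, either $u^p=u$ or $p^{e(p)}$ divides $u$.*
3. *Let $R\subseteq\mathbb Q$. If it holds, then for all $u\in U$ and all primes $p\notin R^\times$, either $u^p=u$ or $p^{2}$ divides $u$.*

**Remark 1.9.** Parts (2) and (3) give a complete answer when $2\in R^\times$. They also give a complete answer when infinitely many primes are not units in $R$. For instance, over $\mathbb Z$ the statement holds only for $U=\{0,1\}$. Taking $R=\mathbb Z_{(p)}$ and $u=1+p^2$ yields rings that satisfy (1) and are not extension.

We do not decide $(\ast)$ for constants of $2$-adic valuation exactly $2$. Our method would need an $E_2$-map $\mathbb S[t]\to\mathbb S_2$ with $t\mapsto4$. Such a map would make $\mathbb S/4$ an $E_1$-ring, and whether it is one is an open problem [Wi].

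Finally, we extend [Ba, Theorem 1.7] from $p=2$ to all primes.

**Theorem 1.10.** *A nonzero $\mathbb F_p$-DGA is not an extension DGA.*

The proof of Theorem 1.3 uses Burklund's idea of killing obstructions by their Adams filtration in synthetic spectra [Bu]. The role of reduction modulo $p^2$ is reminiscent of [DI] and of the crystallinity results of [HLS], which concern commutative rings and finite coefficients. Theorem 1.8(2) rests on the vanishing theorem of Galatius, Kupers and Randal-Williams for the homology of $GL_n(\mathbb F_p)$ [GKR2]. For related lifting problems for commutative ring spectra, see [Ca], [La] and [Sz].

**Organization.** Section 2 sets up an obstruction theory for $E_2$-maps. Section 3 builds ring spectra from monomial algebras and proves Theorem 1.8(1). Section 4 proves Theorems 1.3, 1.4 and 1.10, and Section 5 proves Theorem 1.8(2). Section 6 contains the counterexamples and completes the remaining proofs.

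**Terminology.** We work with $\infty$-categories as in [HA]. Ring spectra are $E_1$-rings, and we identify $R$-DGAs with $HR$-algebras. From now on we drop the letter $H$. We write $\mathbb S_p$ for the $p$-complete sphere. For a pointed monoid $M$, we write $\mathbb S[M]$ for its reduced suspension spectrum; the base point of $U$ is $0$. Graded objects carry a $\mathbb Z$-grading by *weight*, and their limits and completions are formed weightwise. We use repeatedly that base change along an $E_2$-map is a monoidal functor on modules, and that homotopic $E_2$-maps give equivalent monoidal functors [HA, §7.1.2].

## 2. Maps of $E_2$-algebras

Let $\mathcal C$ be a stable presentably symmetric monoidal $\infty$-category, and let $A$ be a nonunital $E_2$-algebra of one of two kinds.

- (i) $A$ is an algebra in $\mathcal C$. We put $A_1=A$ and $A_m=0$ for $m>1$.
- (ii) $A$ is a graded algebra in $\mathcal C$ with components $A_m$, concentrated in weights $m\geq1$.

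Let $B\to B'$ be a map of nonunital $E_2$-algebras with fiber $N$, graded in case (ii). In case (i), put $N_n=N$ for all $n$. A *test object of weight $n$* is an object
$$\Sigma^jA_{m_1}\wedge\dots\wedge A_{m_k},\qquad m_1+\dots+m_k=n,\quad 0\leq j\leq 2k-2 .$$
The following is a variant of the cell decomposition in [Bu, §2].

**Lemma 2.1.**

1. *If $[\Sigma^{-1}C,N_n]=0$ for all $n$ and all test objects $C$ of weight $n$, then every map $A\to B'$ lifts to $B$.*
2. *If $[C,N_n]=0$ for all such $n$ and $C$, then any two lifts of a map $A\to B'$ are homotopic over $B'$.*

*Proof.* In case (i), regard $A$ as the filtered algebra $0\to A=A=\cdots$. Its colimit is $A$, and its associated graded is $A$ in weight $1$. In case (ii), put $\mathrm{gr}\,A=A$.

We construct algebras $0=A^{(0)}\to A^{(1)}\to\cdots$ over $A$ such that $A^{(n)}\to A$ is an equivalence in weights at most $n$. Let $K_n$ be the fiber of $A^{(n-1)}\to A$ in weight $n$. Form $A^{(n)}$ by attaching an $E_2$-cell along $K_n$, placed in weight $n$. All weights are positive, so this changes nothing below weight $n$ and cones off $K_n$ in weight $n$. Thus $A\simeq\operatorname{colim}A^{(n)}$.

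The derived indecomposables functor $Q$ preserves colimits, so $\Sigma K_n$ is the weight $n$ part of $Q(\mathrm{gr}\,A)$. Moreover, $\Sigma^2Q$ is the reduced two-fold bar construction [GKR1, §13], [HA, §5.2.3]. The reduced bar construction of an augmented algebra with augmentation ideal $I$ is filtered with quotients $\Sigma^rI^{\wedge r}$ for $r\geq1$. Applying this twice gives a finite filtration of $\Sigma K_n$ whose quotients are finite sums of objects
$$\Sigma^{r+k-2}A_{m_1}\wedge\dots\wedge A_{m_k},\qquad 1\leq r\leq k,\quad m_1+\dots+m_k=n.$$
These are test objects.

The extensions of a lift from $A^{(n-1)}$ to $A^{(n)}$ are the nullhomotopies of a certain map $K_n\to N_n$. This space is nonempty if $[K_n,N_n]=0$. It is connected when nonempty if $[\Sigma K_n,N_n]=0$. Hence a lift, respectively a homotopy between two lifts, can be constructed by induction on $n$. ∎

## 3. Formal DGAs to ring spectra

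The group $\mathbb Z=\Omega S^1$ is the free $E_1$-group on one generator, so $n\mapsto \mathbb S^n$ is an $E_1$-map $\mathbb Z\to\mathrm{Pic}(\mathbb S)$. For every commutative ring spectrum, it induces a monoidal functor from graded modules to modules,
$$\mathrm{Sh}(Y)=\bigvee_n\Sigma^nY_n ,$$
and these functors commute with base change.

Let $H$ be an ordinary graded $R$-algebra. Write $H^{\mathrm{wt}}$ for the discrete graded algebra with $H_n$ in weight $n$. Then $\mathrm{Sh}(H^{\mathrm{wt}})$ is the formal $R$-DGA with homology $H$. Indeed, by the same freeness, the $E_1$-map $\mathbb Z\to\mathrm{Pic}(R)$ agrees with the one given by the chain complexes $R[n]$ and the identifications $R[m]\otimes R[n]=R[m+n]$.

**Lemma 3.1.** *Let $S$ be a commutative ring spectrum such that $R\to R\wedge S$ is an equivalence. Suppose that there is an $E_2$-map $\mathbb S[U]\to S$ for which $U\to\pi_0S\to R$ is the inclusion. For every $U$-monomial $H$, there is a graded ring spectrum $E$ with $R\wedge E\simeq H^{\mathrm{wt}}$. Consequently, the formal $R$-DGA with homology $H$ is $R$-extension.*

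*Proof.* We may assume $H\neq0$. Let $M$ consist of the elements $ub\in H$, with $u\in U$ and $b$ in the given basis. This is a monoid in graded pointed $U$-sets, and it is free as a pointed $U$-set on the basis. Hence $\mathbb S[M]$ is a graded $\mathbb S[U]$-algebra. Put
$$E=S\wedge_{\mathbb S[U]}\mathbb S[M].$$
In each weight, $E$ is a wedge of copies of $S$ indexed by the basis elements of that degree. So $R\wedge E$ is discrete, and it has the same structure constants as $H$. Therefore $R\wedge E\simeq H^{\mathrm{wt}}$, and $R\wedge\mathrm{Sh}(E)\simeq\mathrm{Sh}(H^{\mathrm{wt}})$. ∎

*Proof of Theorem 1.8(1).* For $U=\{0,1\}$, take $S=\mathbb S=\mathbb S[U]$.

In the second case we may assume $R\neq0$. Then $U=\{0\}\cup\mu$, where $\mu\subset\mathbb Z_p^\times$ is the group of $(p-1)$-st roots of unity. The higher homotopy groups of $gl_1\mathbb S_p$ are finite $p$-groups, so $\mu\to\mathbb Z_p^\times$ lifts to a map of spectra $\mu\to gl_1\mathbb S_p$. This gives an $E_\infty$-map
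$$\mathbb S[\{0\}\cup\mu]\to\mathbb S_p. \tag{2}$$
Since $p$ is nilpotent in $R$, we have $R\wedge\mathbb S_p\simeq R$, and Lemma 3.1 applies. ∎

## 4. Proof of the splitting theorems

Let $T=\mathbb Z\wedge\mathbb Z$, with units $\eta_L,\eta_R\colon\mathbb Z\to T$, and let $J$ be the fiber of the multiplication $T\to\mathbb Z$. The homotopy groups of $J$ are finite. Those of $J_{(p)}$ are killed by $p$ and vanish below degree $2p-2$ [Ko]. Being a $\mathbb Z$-module, $J_{(p)}$ is therefore a wedge of suspensions of $\mathbb F_p$.

### 4.1. Weak descent data

For a DGA $X$, the $T$-algebras $X\wedge\mathbb Z$ and $\mathbb Z\wedge X$ are the base changes of $X$ along $\eta_L$ and $\eta_R$. A *weak descent datum* on $X$ is an equivalence of $T$-algebras $X\wedge\mathbb Z\simeq\mathbb Z\wedge X$ that commutes with the two action maps to $X$. No cocycle condition is imposed. An extension DGA $\mathbb Z\wedge E$ has one, since both sides are $T\wedge E$.

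**Lemma 4.1.** *Suppose that $X$ has a weak descent datum, and let $M$ be a module over $X^e=X\wedge_{\mathbb Z}X^{op}$. Then, as $\mathrm{THH}(\mathbb Z)$-modules,*
$$\mathrm{THH}(X;M)\simeq\mathrm{THH}(\mathbb Z)\wedge_{\mathbb Z}\mathrm{HH}^{\mathbb Z}(X;M).$$

*Proof.* We have equivalences of $T$-algebras
$$X\wedge X^{op}\simeq(X\wedge\mathbb Z)\wedge_T(\mathbb Z\wedge X^{op})\simeq(\mathbb Z\wedge X)\wedge_T(\mathbb Z\wedge X^{op})\simeq T\wedge_{\mathbb Z}X^e .$$
They commute with the maps to $X^e$, through which the algebras act on $X$ and $M$. Bar constructions commute with $\wedge_{\mathbb Z}$, so
$$X\wedge_{X\wedge X^{op}}M\simeq(\mathbb Z\wedge_{\mathbb Z}X)\wedge_{T\wedge_{\mathbb Z}X^e}(\mathbb Z\wedge_{\mathbb Z}M)\simeq(\mathbb Z\wedge_T\mathbb Z)\wedge_{\mathbb Z}(X\wedge_{X^e}M)$$
as modules over $\mathbb Z\wedge_T\mathbb Z=\mathrm{THH}(\mathbb Z)$. ∎

*Proof of Theorem 1.10.* Suppose that $X$ is a nonzero $\mathbb F_p$-DGA that is extension, and let $M=X\wedge_{\mathbb F_p}X^{op}$. By Bökstedt [Bö], $\mathrm{THH}_{2p-1}(\mathbb Z)\cong\mathbb Z/p$ and $\mathrm{THH}_{2p-1}(\mathbb F_p)=0$. Let $\lambda$ generate the first group. It acts as zero on $\mathrm{THH}_*(X;M)$, because the action factors through $\mathrm{THH}_*(\mathbb F_p)$.

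The class of $1\wedge1$ in the $\mathbb F_p$-module $\mathrm{HH}^{\mathbb Z}(X;M)$ is nonzero, since it maps to the unit of $\mathrm{HH}^{\mathbb F_p}(X;M)\simeq X$. It therefore splits off a copy of $\mathbb F_p$. By Lemma 4.1, $\mathrm{THH}(\mathbb Z)\wedge_{\mathbb Z}\mathbb F_p$ is a summand of $\mathrm{THH}(X;M)$. In this summand $\lambda\cdot1\neq0$, which is a contradiction. ∎

### 4.2. The two units agree on $p^2\mathbb Z$

Fix a prime $p$. Consider the commutative ring spectrum
$$P=\mathbb Z\times_{\mathbb Z/p^2}\mathbb S$$
and its projection $\pi\colon P\to\mathbb Z$. The other projection is an augmentation. It exhibits $P$ as the unitalization of the nonunital ring $p^2\mathbb Z$.

**Proposition 4.2.** *The maps $\eta_L\pi,\eta_R\pi\colon P\to T_{(p)}$ are homotopic as $E_2$-maps over $\mathbb Z_{(p)}$.*

We use the stable presentably symmetric monoidal $\infty$-category $\mathrm{Syn}$ of $\mathbb F_p$-synthetic spectra [Ps, §4]. It has the following properties.

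- (S1) There are symmetric monoidal functors $\nu\colon\mathrm{Sp}\to\mathrm{Syn}$ and $\tau^{-1}\colon\mathrm{Syn}\to\mathrm{Sp}$ with $\tau^{-1}\nu\simeq\mathrm{id}$. The functor $\tau^{-1}$ preserves colimits, and $\nu$ preserves filtered colimits.
- (S2) The functor $\nu$ preserves the cofiber sequences that are short exact in mod $p$ homology.
- (S3) If $K$ is an $\mathbb F_p$-module and $Y$ is a spectrum, then $[\Sigma^{-s}\nu Y,\nu K]=0$ for $s>0$.

Property (S3) expresses that the Adams spectral sequence for maps to $K$ is concentrated in filtration zero. For finite $Y$, the mapping spectrum from $\nu Y$ to $\nu K$ is the connective cover of the one from $Y$ to $K$. The general case follows by writing $Y$ as a filtered colimit, since the higher limits are Ext groups of $\mathbb F_p$-vector spaces.

*Proof of Proposition 4.2.* Let $I_1$ be the fiber of $\nu\mathbb Z\to\nu\mathbb F_p$. It is a nonunital commutative $\nu\mathbb Z$-algebra. The sequence $\mathbb Z\to\mathbb F_p\to\Sigma\mathbb Z$ is short exact in mod $p$ homology. By (S2), $I_1\simeq\Sigma^{-1}\nu\mathbb S^1\wedge\nu\mathbb Z$ as a $\nu\mathbb Z$-module. Put
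$$I=I_1\wedge_{\nu\mathbb Z}I_1\longrightarrow\nu\mathbb Z\wedge_{\nu\mathbb Z}\nu\mathbb Z=\nu\mathbb Z .$$
This is a map of nonunital commutative algebras, and $\tau^{-1}$ carries it to the inclusion $p^2\mathbb Z\to\mathbb Z$. As an object of $\mathrm{Syn}$,
$$I^{\wedge k}\simeq\Sigma^{-2k}\nu(\Sigma^{2k}\mathbb Z^{\wedge k}).$$

Composing with $\nu\eta_L$ and $\nu\eta_R$ gives two maps $I\to\nu T_{(p)}$ that lift the same map $I\to\nu\mathbb Z_{(p)}$. The map $T_{(p)}\to\mathbb Z_{(p)}$ has a section, so the fiber of $\nu T_{(p)}\to\nu\mathbb Z_{(p)}$ is $\nu J_{(p)}$. For $j\leq2k-2$, property (S3) gives
$$[\Sigma^jI^{\wedge k},\nu J_{(p)}]=[\Sigma^{j-2k}\nu(\Sigma^{2k}\mathbb Z^{\wedge k}),\nu J_{(p)}]=0 .$$
By Lemma 2.1(2), the two lifts are homotopic as nonunital $E_2$-maps over $\nu\mathbb Z_{(p)}$. Apply $\tau^{-1}$ and unitalize. ∎

### 4.3. Patching

For a ring spectrum $E$, define a $p$-complete ring spectrum under $E$ by
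$$\widehat E=\lim_n\,(\tau_{\leq n}\mathbb S\wedge E)^\wedge_p .$$

**Lemma 4.3.** *If $\mathbb F_p\wedge E$ is $c$-connective, then so is $\widehat E$, and $E\to\widehat E$ is an equivalence on mod $p$ homology. The fiber of $\widehat E\to(\mathbb Z\wedge E)^\wedge_p$ is $(c+1)$-connective.*

*Proof.* The $n$-th layer of the tower is the $p$-completion of $\Sigma^n\pi_n\mathbb S\wedge_{\mathbb Z}(\mathbb Z\wedge E)$. It is $(c+n)$-connective because this is true modulo $p$. Hence $\widehat E$ is $c$-connective, and its map to the $n$-th stage has $(c+n+1)$-connective fiber.

The fiber of $\mathbb F_p\wedge E\to\mathbb F_p\wedge\tau_{\leq n}\mathbb S\wedge E$ is $(\mathbb F_p\wedge\tau_{>n}\mathbb S)\wedge_{\mathbb F_p}(\mathbb F_p\wedge E)$. This is also $(c+n+1)$-connective. Letting $n$ grow shows that $E$ and $\widehat E$ have the same mod $p$ homology. ∎

**Proposition 4.4.** *A DGA as in Theorem 1.3 has a weak descent datum. The same holds for graded DGAs that are bounded below in each weight, if the reductions modulo $p^2$ come from graded ring spectra.*

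*Proof.* In the graded case, the rings $P$ and $T$ are placed in weight zero and the connectivity arguments below are made in each weight.

Fix $p$ and an equivalence $\mathbb Z/p^2\wedge_{\mathbb Z}X\simeq\mathbb Z/p^2\wedge E$. By Lemma 4.3, we may assume that $E$ is bounded below. The pullback
$$W=X\times_{\mathbb Z/p^2\wedge E}E$$
is a bounded below $P$-algebra. We claim that $\mathbb Z\wedge_PW\to X$ is an equivalence. This is Milnor patching [SAG, §16.2], and we recall the argument.

Let $K_1$ and $K_2$ be the cofibers of $\mathbb Z\wedge_PW\to X$ and $\mathbb S\wedge_PW\to E$. Put $K_{12}=\mathbb Z/p^2\wedge_{\mathbb Z}K_1\simeq\mathbb Z/p^2\wedge K_2$. Smash the square defining $P$ with $W$ over $P$ and compare it with the square defining $W$. This shows that $K_1\vee K_2\to K_{12}$ is an equivalence. Suppose that $m$ is the least degree in which $K_1$ or $K_2$ has nonzero homotopy. Then each of $\pi_mK_1$ and $\pi_mK_2$ surjects onto $\pi_mK_{12}$, while their direct sum maps to it isomorphically. So both vanish, and the claim follows.

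Thus $(X\wedge\mathbb Z)_{(p)}$ and $(\mathbb Z\wedge X)_{(p)}$ are the base changes of $W$ along $\eta_L\pi$ and $\eta_R\pi$. Proposition 4.2 gives an equivalence $\alpha_p$ between these $T_{(p)}$-algebras that commutes with the maps to $X_{(p)}$.

It remains to assemble the $\alpha_p$. Since $X$ is bounded below and $J_{(p)}$ is $(2p-2)$-connective, we have
$$J\wedge_{\mathbb Z}X\simeq\bigvee_pJ_{(p)}\wedge_{\mathbb Z}X\simeq\prod_pJ_{(p)}\wedge_{\mathbb Z}X$$
for either $\mathbb Z$-module structure on $J$. Comparing the fibers over $X$ gives an equivalence of $T$-algebras
$$X\wedge\mathbb Z\simeq X\times_{\prod_pX_{(p)}}\prod_p(X\wedge\mathbb Z)_{(p)},$$
and likewise for $\mathbb Z\wedge X$. The identity of $X$ and the $\alpha_p$ now define a weak descent datum. ∎

*Proof of Theorems 1.3 and 1.4.* Theorem 1.3 follows from Proposition 4.4 and Lemma 4.1.

For Theorem 1.4, let $H=H_*X$. Since $H$ is torsion-free, $\mathbb Z/p^2\wedge_{\mathbb Z}H^{\mathrm{wt}}\simeq(H/p^2)^{\mathrm{wt}}$. This comes from a graded ring spectrum by Lemma 3.1 and the map (2). Proposition 4.4 gives a graded weak descent datum on $H^{\mathrm{wt}}$. Applying $\mathrm{Sh}$ gives one on $X$, and Lemma 4.1 finishes the proof. ∎

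## 5. Lifting the structure constants

Fix a prime $p$, write $e=e(p)$, and let
$$V_p=\{u\in\mathbb Z_p\mid u^p=u\ \text{ or }\ p^e\text{ divides }u\}.$$

**Proposition 5.1.** *There is an $E_2$-map $\mathbb S[V_p]\to\mathbb S_p$ that induces the inclusion $V_p\subset\mathbb Z_p$ on $\pi_0$.*

We use two known results.

- By [GKR2, Corollary C], $\widetilde H_d(GL_n(\mathbb F_p);\mathbb F_p)=0$ if $p$ is odd and $d<n+p-3$, and also if $p=2$ and $d+1<2n/3$. In particular, this group vanishes for $d\leq 2n/e-3$.
- By the Hopkins–Mahowald theorem, the free $E_2$-ring with a nullhomotopy of $p$ is $\mathbb F_p$ [MNN, §4].

Below, $\mathbb S_p[t^{\pm1}]$ is the graded commutative ring spectrum with $\mathbb S_p$ in every weight. A graded map into it is the same as a map from the underlying ungraded algebra to $\mathbb S_p$.

**Lemma 5.2.** *There are maps of graded $E_2$-rings $\Lambda\leftarrow G\to\mathbb S_p[t^{\pm1}]$ with the following properties.*

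1. *$\Lambda$ is discrete, and its part in nonnegative weights is $\mathbb Z_p[x]$, with $x$ of weight $1$.*
2. *The fiber $N$ of $G\to\Lambda$ satisfies $\pi_dN_n=0$ if $d\leq0$ or $d\leq2n/e-3$.*
3. *The resulting map $\pi_0\Lambda\cong\pi_0G\to\mathbb Z_p[t^{\pm1}]$ sends $cx^n$ to $cp^nt^n$, for $c\in\mathbb Z_p$ and $n\geq0$.*

*Proof.* Direct sum of vector spaces makes $B=\bigvee_{n\geq0}\Sigma^\infty_+BGL_n(\mathbb F_p)$ a graded commutative ring spectrum. Let $x\in\pi_0B_1$ be the class of a point. Collapsing each classifying space to a point gives an $E_\infty$-map $B\to\mathbb S[x]$. Its fiber $\overline B$ is $\Sigma^\infty BGL_n(\mathbb F_p)$ in weight $n$.

Taking underlying sets carries direct sums to products. Together with the multiplicative map from finite sets to $\Omega^\infty\mathbb S$, this gives an $E_\infty$-map $B\to\mathbb S_p[t^{\pm1}]$ with $x\mapsto pt$. Adjoin a polynomial variable $y$ of weight $-1$ by putting $B[y]=B\wedge\mathbb S[y]$, and extend the map by $y\mapsto t^{-1}$.

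Let $G'$ be the free $E_2$-algebra over $B[y]$ with a nullhomotopy of $xy-p$, and let $\Lambda'=\mathbb S[x,y]\wedge_{B[y]}G'$. Define $G$ and $\Lambda$ to be their $p$-completions. Since $xy-p$ maps to zero in $\pi_0\mathbb S_p[t^{\pm1}]$, we obtain an $E_2$-map $G\to\mathbb S_p[t^{\pm1}]$.

For (1), put $z=xy$ and let $D$ be the free $E_2$-algebra over $\mathbb S[z]$ with a nullhomotopy of $z-p$. Then $\Lambda'\simeq\mathbb S[x,y]\wedge_{\mathbb S[z]}D$. This is a copy of $D$ in each weight, generated by $x^n$ in weight $n\geq0$. We have $z=p$ in $\pi_0D$, so
$$D/p\simeq D/z\simeq\mathbb F_p$$
by the Hopkins–Mahowald theorem. Hence $D^\wedge_p\simeq\mathbb Z_p$, which proves (1). This description of $\mathbb Z_p$ is known; compare [KN, §3].

For (2), note that $G'$ is obtained by attaching an $E_2$-cell along a class of degree zero and weight zero. As a $B[y]$-module, it therefore lies in the subcategory generated under colimits by $B[y]$, without shifts of weight. So the fiber $\overline B[y]\wedge_{B[y]}G'$ of $G'\to\Lambda'$ lies in the subcategory generated under colimits by $\overline B[y]$. In weight $n$, the latter module is $\bigvee_{m\geq n}\overline B_m$. By the vanishing theorem above and the Hurewicz theorem, its reduction modulo $p$ has no homotopy in degrees $d\leq0$ or $d\leq2n/e-3$. This property passes to colimits, and it implies the same vanishing for the $p$-completion.

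Finally, (3) holds because $x\mapsto pt$ and every additive map $\mathbb Z_p\to\mathbb Z_p$ is $\mathbb Z_p$-linear. ∎

*Proof of Proposition 5.1.* Consider the pointed monoid
$$V'=\{0,1\}\cup\bigcup_{m\geq e}p^m(1+p\mathbb Z_p),$$
graded by the $p$-adic valuation. The graded ring spectrum $\mathbb S[V']$ is the unitalization of its positive weight part $A$. Each $A_m$ is a wedge of copies of $\mathbb S$, and $A_m=0$ for $m<e$.

Since $\Lambda$ is discrete, the rule $p^mc\mapsto cx^m$ defines a graded $E_2$-map $A\to\Lambda$. A nonzero test object of weight $n$ has $k\leq n/e$ factors, so it is a wedge of spheres of dimension at most $2n/e-2$. By Lemmas 2.1(1) and 5.2(2), the map lifts to $G$. By Lemma 5.2(3), we obtain an $E_2$-map $\mathbb S[V']\to\mathbb S_p$ that induces the inclusion on $\pi_0$.

Every nonzero element of $V_p$ is uniquely a product of an element of $\mu$ and an element of $V'$. Thus $\mathbb S[V_p]\simeq\mathbb S[\{0\}\cup\mu]\wedge\mathbb S[V']$. Smash our map with (2) and compose with the multiplication of $\mathbb S_p$. ∎

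*Proof of Theorem 1.8(2).* Let $S$ be the localization of $\mathbb S$ with $\pi_0S=R$. It is the pullback of
$$\prod_{p\notin R^\times}\mathbb S_p\longrightarrow\Big(\prod_{p\notin R^\times}\mathbb S_p\Big)_{\mathbb Q}\longleftarrow\mathbb Q .$$
The middle term is discrete, because the positive stable stems are finite. By hypothesis, $U\subset V_p$ for every $p\notin R^\times$, so Proposition 5.1 gives $E_2$-maps $\mathbb S[U]\to\mathbb S_p$. These are compatible with the map $\mathbb S[U]\to\mathbb Q$, since compatibility in a discrete ring is checked on $\pi_0$. We obtain an $E_2$-map $\mathbb S[U]\to S$, and Lemma 3.1 applies. ∎

## 6. DGAs that do not split or are not extension

Throughout this section, $R\subseteq\mathbb Q$, $p\notin R^\times$ and $u\in R$.

### 6.1. Failure of the splitting

**Lemma 6.1.** *Suppose that $N\geq2$, that $p$ divides $Nu$, and that $u^p\not\equiv u\pmod{p^2}$. Then the two sides of (1) are not equivalent as spectra for $X=R[x]/(x^N-u)$.*

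*Proof.* We first show that $X\otimes\mathbb Z_p$ is a finite product of ramified complete discrete valuation rings with finite residue fields. If $p$ divides $u$, then $u$ has valuation $1$ and $x^N-u$ is an Eisenstein polynomial.

Otherwise, write $N=p^aM$ with $a\geq1$ and $M$ prime to $p$. The element $u^{p^a}-u$ has valuation $1$, because $u^{p-1}-1$ does and $(p^a-1)/(p-1)$ is prime to $p$. So $(g+u)^{p^a}-u$ is an Eisenstein polynomial in $g$, and it defines a ramified discrete valuation ring $\mathcal O$ over $\mathbb Z_p$. The ring $X\otimes\mathbb Z_p=\mathcal O[x]/(x^M-g-u)$ is finite étale over $\mathcal O$, as required.

The $p$-complete THH of such a discrete valuation ring vanishes in positive even degrees [LM, Theorem 5.1]. Hence $\pi_{2p}$ of $\mathrm{THH}(X)^\wedge_p$ is zero. On the other hand, the right side of (1) has a summand $\Sigma^{2p-1}\mathbb Z/p\wedge_{\mathbb Z}\Sigma\,\mathrm{HH}^R_1(X)$. This summand is $p$-complete, and its $\pi_{2p}$ is $\Omega^1_{X/R}/p$, which is nonzero by ramification. ∎

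*Proof of Theorem 1.7.* If the congruences hold, then Theorem 1.4 applies. Its hypothesis is vacuous at the primes inverted in $R$, and the splittings over $\mathbb Z$ and over $R$ agree for $R$-DGAs.

If the congruence fails for $u$ and $p$, then $R[x]/(x^p-u)$ is $U$-monomial with basis $1,x,\dots,x^{p-1}$. It does not satisfy (1), by Lemma 6.1. ∎

*Proof of Corollary 1.6.* Necessity is Lemma 6.1. For sufficiency, we check the hypothesis of Theorem 1.3. At primes dividing $Nu$, it follows from Theorem 1.8(1). At any other prime, $\mathbb Z_{(p)}[x]/(x^N-u)$ is étale over $\mathbb Z_{(p)}$, so it lifts to $\mathbb S_{(p)}$ [HA, Theorem 7.5.0.6]. ∎

### 6.2. Twisted incidence algebras

To detect units arbitrarily close to $1$, we twist the incidence algebra of a triangulation of $\mathbb{CP}^n$. The relation between such algebras and simplicial cohomology is classical [GS]. Maps from $\mathbb{CP}^n$ to deloopings of $GL_1\mathbb S_p$ also appear in the study of Moore spectra [Bh].

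**Proposition 6.2.** *Let $u$ be a $p$-adic unit of infinite order, and let $U=\{0,1,u,u^2,\dots\}$. There is a $U$-monomial $R$-algebra of finite rank, concentrated in degree zero, that is not $R$-extension.*

*Proof.* Put $d=\frac1p\log(u^{p-1})$. This is a nonzero element of $\mathbb Z_p$. Choose a power $n$ of $p$ such that $d/n\notin\mathbb Z_p$.

Let $Q$ be the face poset of a finite triangulation of $\mathbb{CP}^n$. Let $z$ be a normalized integral $2$-cocycle on the nerve of $Q$ that represents a generator of $H^2$. The coboundary of the cochain with value $K$ on all nondegenerate edges has value $K$ on all nondegenerate triangles. Adding it for large $K$, we may assume $z\geq0$.

Let $A$ have basis consisting of $1$ and elements $e_{ab}$ for $a\leq b$ in $Q$. Set
$$e_{ab}e_{bc}=u^{z(a,b,c)}e_{ac},$$
and let all other products of the $e_{ab}$ be zero. The cocycle condition makes $A$ associative, and $A$ is $U$-monomial. Suppose that $A\simeq R\wedge E$.

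*Step 1: there is a map $\mathbb{CP}^n\to B^2GL_1\mathbb S_p$ whose effect on $\pi_2$ sends a generator to $u^{\pm1}$.*

By Lemma 4.3, $\widehat E$ is connective, $\pi_0\widehat E=A\otimes\mathbb Z_p$, and $\mathbb F_p\wedge\widehat E\simeq A/p$. A basis of $A$ therefore identifies $\widehat E$ with a finite wedge of copies of $\mathbb S_p$. The idempotent $e_{aa}$ splits off a left $\widehat E$-module $P_a$. The mapping spectrum from $P_a$ to $P_b$ is a retract of $\widehat E$. It is $\mathbb S_p$, generated by $e_{ab}$, if $a\leq b$, and it is zero otherwise.

For a chain $\sigma=(a_0\leq\dots\leq a_k)$, let $F(\sigma)$ be the space of diagrams of $\widehat E$-modules $M_0\to\dots\to M_k$ in which $M_i\simeq P_{a_i}$ and each arrow generates $\pi_0$ of its mapping spectrum over $\mathbb Z_p$. Composites of generators are generators, because $u$ is a unit. So $F$ is a functor on the opposite of the category of simplices of $Q$.

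The group $BGL_1\mathbb S_p$ of $p$-complete spectra equivalent to $\mathbb S_p$ acts on $F$ by the completed smash product. The automorphism space of $P_b$ is $GL_1\mathbb S_p$, and the space of generating maps $P_a\to P_b$ is a torsor under it. Hence restriction to $M_0$ is an equivalence $F(\sigma)\simeq B\mathrm{Aut}(P_{a_0})$. It follows that each $F(\sigma)$ is a $BGL_1\mathbb S_p$-torsor, and $F$ is classified by a map
$$\mathbb{CP}^n\simeq|Q|\longrightarrow B^2GL_1\mathbb S_p .$$
Its composite with the map to $B^2\mathbb Z_p^\times$ classifies the same construction carried out in the homotopy category. Computing with the generators $e_{ab}$, this composite is represented by the cocycle $u^{z}$, up to inversion. This proves Step 1.

*Step 2: no such map exists.*

Rezk's logarithm is a map of spectra $\ell\colon gl_1KU_p\to KU_p$ that commutes with $E_\infty$-automorphisms of $KU_p$. On $\pi_0$ it is given by $\ell(v)=\frac1p\log(v^{p-1})$ [Re, Theorem 1.9]. Composing the map of Step 1 with the unit map of $KU_p$ and with $\ell$ gives a class
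$$\beta^{-1}f(x)\in KU_p^2(\mathbb{CP}^n)=\beta^{-1}\mathbb Z_p[x]/(x^{n+1}).$$
Here $\beta$ is the Bott class and $1+x$ is the tautological line bundle. The linear coefficient of $f$ is $\pm d$.

The Adams operations $\psi^l$, for $l\in\mathbb Z_p^\times$, are $E_\infty$-automorphisms of $KU_p$ under $\mathbb S_p$, so they fix this class. Rationally, the classes $\beta^{-1}\log(1+x)^k$ for $0\leq k\leq n$ form a basis of eigenvectors of $\psi^l$, with eigenvalues $l^{k-1}$. Therefore
$$f(x)\equiv\pm d\log(1+x)\pmod{x^{n+1}}.$$
The coefficient of $x^n$ is then $\pm d/n$, which does not lie in $\mathbb Z_p$. This is a contradiction. ∎

*Proof of Theorem 1.8(3).* Assume $(\ast)$, and let $u\in U$ and $p\notin R^\times$. Extension DGAs satisfy (1), so Theorem 1.7 gives $u^p\equiv u\pmod{p^2}$. If $p$ divides $u$, it follows that $p^2$ divides $u$. Otherwise, Proposition 6.2 shows that $u$ has finite order, so $u=\pm1$. The congruence excludes $u=-1$ when $p=2$. In the remaining cases $u^p=u$. ∎

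## References

[Ba] H. Ö. Bayındır, *Extension DGAs and topological Hochschild homology*, arXiv:1911.13183.

[Bh] P. Bhattacharya, *Higher associativity of Moore spectra*, Adv. Math. 402 (2022).

[Bö] M. Bökstedt, *The topological Hochschild homology of $\mathbb Z$ and $\mathbb Z/p$*, preprint, Bielefeld.

[Br] M. Brun, *Topological Hochschild homology of $\mathbb Z/p^n$*, J. Pure Appl. Algebra 148 (2000).

[Bu] R. Burklund, *Multiplicative structures on Moore spectra*, arXiv:2203.14787.

[Ca] S. Carmeli, *On the strict Picard spectrum of commutative ring spectra*, arXiv:2208.03073.

[DI] P. Deligne and L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).

[GKR1] S. Galatius, A. Kupers and O. Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.

[GKR2] S. Galatius, A. Kupers and O. Randal-Williams, *$E_\infty$-cells and general linear groups of finite fields*, arXiv:1810.11931.

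[GS] M. Gerstenhaber and S. D. Schack, *Simplicial cohomology is Hochschild cohomology*, J. Pure Appl. Algebra 30 (1983).

[HA] J. Lurie, *Higher Algebra*, 2017.

[HLS] J. Hahn, I. Levy and A. Senger, *Crystallinity for syntomic cohomology, étale cohomology, and algebraic K-theory*, preprint, 2024.

[HM] L. Hesselholt and I. Madsen, *On the K-theory of finite algebras over Witt vectors of perfect fields*, Topology 36 (1997).

[KN] A. Krause and T. Nikolaus, *Bökstedt periodicity and quotients of DVRs*, arXiv:1907.03477.

[Ko] S. O. Kochman, *Integral cohomology operations*, in Current Trends in Algebraic Topology, CMS Conf. Proc. 2 (1982).

[La] T. Lawson, *Adjoining roots in homotopy theory*, arXiv:2002.01997.

[LL] M. Larsen and A. Lindenstrauss, *Topological Hochschild homology of algebras in characteristic $p$*, J. Pure Appl. Algebra 145 (2000).

[LM] A. Lindenstrauss and I. Madsen, *Topological Hochschild homology of number rings*, Trans. Amer. Math. Soc. 352 (2000).

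[MNN] A. Mathew, N. Naumann and J. Noel, *On a nilpotence conjecture of J. P. May*, J. Topol. 8 (2015).

[Ps] P. Pstrągowski, *Synthetic spectra and the cellular motivic category*, Invent. Math. 232 (2023).

[Re] C. Rezk, *The units of a ring spectrum and a logarithmic cohomology operation*, J. Amer. Math. Soc. 19 (2006).

[SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.

[Sh] B. Shipley, *$H\mathbb Z$-algebra spectra are differential graded algebras*, Amer. J. Math. 129 (2007).

[SVW] R. Schwänzl, R. M. Vogt and F. Waldhausen, *Adjoining roots of unity to $E_\infty$ ring spectra in good cases: a remark*, Contemp. Math. 239 (1999).

[Sz] R. Szafarczyk, *An obstruction to lifting schemes to spectral schemes*, arXiv:2607.11853.

[Wi] S. V. Willumsgaard, *Obstructions for associativity in stable homotopy theory*, arXiv:2605.11390.
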